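\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb{Z}}

\title{Automorphism Groups with Central Commutator Subgroup\\ and Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connected Cayley graphs on a finite nilpotent group are known to be hamiltonian when the group has prime-power order or has a cyclic commutator subgroup. This paper treats nilpotent groups of class two, with no restriction on the order of the group or the rank of its commutator subgroup. We prove that a connected graph of order at least $3$ is hamiltonian whenever it admits a transitive group of automorphisms whose commutator subgroup is central.
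\end{abstract}

\section{Introduction}

Lov\'asz asked whether every connected vertex-transitive graph has a Hamilton path, and it is conjectured that every connected Cayley graph of order at least $3$ has a Hamilton cycle \cite{CG}, \cite{WG}. Both problems are easy for abelian groups, so nilpotent groups are a natural next case. D.~Witte \cite{Witte} proved the conjecture for groups of prime-power order, and F.~Maghsoudi, D.~Maru\v si\v c, and B.~Miraftab \cite{MMM} recently extended this to all vertex-transitive graphs of prime-power order. A nilpotent group is a direct product of such groups, but its Cayley graphs need not be products of graphs, and the problem has remained open for direct products (see \cite[Rem.~1.3]{GM}). E.~Ghaderpour and D.~W.~Morris \cite{GM}, building on \cite{Marusic} and \cite{KW}, solved it for nilpotent groups whose commutator subgroup is cyclic. Morris \cite{Morris} found a Hamilton path when the valence is at most $4$ or only one Sylow subgroup is nonabelian. Here we settle the problem for all nilpotent groups of \emph{class at most two}, that is, for all groups whose commutator subgroup lies in the center.

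\begin{thm}\label{main}
Let $X$ be a finite connected graph of order at least $3$. If some nilpotent group of class at most two acts transitively on $X$ by automorphisms, then $X$ is hamiltonian.
\end{thm}

Applying this to a group acting on its own Cayley graphs gives the following.

\begin{cor}
If $G$ is a finite nilpotent group of class at most two and $|G|\ge 3$, then every connected Cayley graph on $G$ is hamiltonian.
\end{cor}

For example, the corollary applies to the free class-two group of exponent $n$ on $d$ generators, for all odd $n\ge3$ and all $d\ge1$. If $n$ is not a prime power and $d\ge3$, then none of the results quoted above provides even a Hamilton path in all of its connected Cayley graphs. We do not settle the problem for nilpotent groups of higher class.

The proof starts from an idea of E.~Dobson, H.~Gavlas, J.~Morris, and D.~Witte \cite{DGMW}, who treated transitive groups whose commutator subgroup is cyclic of prime-power order. They factor out a subgroup of the commutator subgroup and arrange for a cycle in the quotient to have two different lifts, one of which must extend to a Hamilton cycle. When the commutator subgroup is not cyclic, no single choice of this kind is enough. We therefore descend a chain of subgroups, as in \cite{Witte}, and make a choice at each step. The choices for odd primes come from the local alterations of \cite{Marusic}, \cite{KW}, and \cite{GM}. The new ingredient is a winding number, which guarantees that a suitable alteration, including one for the prime $2$, is still available after all the earlier steps.

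\section{Assumptions and Definitions}

\begin{assum}\label{basic}
All graphs are finite and simple. Throughout, $G$ is a finite group whose commutator subgroup $G'$ is contained in its center, and $[g,h]=g^{-1}h^{-1}gh$.
\end{assum}

Under this assumption $[g,h]$ is a homomorphism in each variable. Quotients and subgroups of $G$ satisfy the same assumption.

\begin{defn}
For $S\subset G$, the \emph{Cayley graph} $\Cay(G;S)$ has vertex set $G$, and $g$ is adjacent to $gs^{\pm1}$ for every $s\in S\setminus\{e\}$. If a group $H$ acts on a graph $X$, then the \emph{quotient} $X/H$ has the $H$-orbits as vertices, and two distinct orbits are adjacent if some edge of $X$ joins them.
\end{defn}

We use three known results.

\begin{lem}[Sabidussi \cite{Sab}]\label{sab}
A graph on which a group acts transitively, with trivial vertex stabilizers, is a Cayley graph on that group.
\end{lem}

\begin{thm}[Witte \cite{Witte}]\label{pgroup}
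Every connected Cayley graph of prime-power order at least $3$ is hamiltonian.
\end{thm}

\begin{thm}[Ghaderpour--Morris \cite{GM}]\label{cyclic}
Every connected Cayley graph of order at least $3$ on a nilpotent group with cyclic commutator subgroup is hamiltonian.
\end{thm}

\begin{defn}\label{NM}
Given $a\in G$, put
\[
N=\{[a,g]:g\in G\},\qquad M=\langle a\rangle N,\qquad m=|M:N|,\qquad \ell=|G:M|.
\]
\end{defn}

\begin{lem}\label{facts}
The set $N$ is a central subgroup, $M$ is an abelian normal subgroup, and $aN$ is central in $G/N$. Furthermore:
\begin{enumerate}
\item $g\mapsto[a,g]$ induces a homomorphism of $G/M$ onto $N$, so $|N|$ divides $\ell$;
\item the exponent of $N$ divides $m$, and every prime that divides $|a|$ divides $m$;
\item if $G/M$ is cyclic, then $G'$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions and (1) hold because $g\mapsto[a,g]$ is a homomorphism into the center, and $g^{-1}ag=a[a,g]$. Since $a^m\in N$ is central, we have $[a,g]^m=[a^m,g]=e$ for all $g$. In particular $a^{m^2}=e$, which proves (2). If $gM$ generates $G/M$, then $G$ is generated by $a$, $g$, and the central subgroup $N$, so $G'=\langle[a,g]\rangle$.
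\end{proof}

\section{Preliminaries on switching}\label{switching}

The goal of this section is Proposition~\ref{descent}, which lifts a suitable Hamilton cycle through a whole chain of subgroups of $N$. From now on we write $N$ additively.

\begin{assum}\label{grid}
Let $S$ generate $G$, let $a\in S$, and use the notation of Definition~\ref{NM}. We assume that $m\ge6$, that $\ell\ge4$, and that $m$ is even if $\ell$ is even. Let $T\subset S$ be minimal subject to generating $G$ modulo $M$. We assume that $t_0,\dots,t_{\ell-1}\in T\cup T^{-1}$ are the successive steps of a Hamilton cycle in $\Cay(G/M;T)$, and we put
\[
g_i=t_0t_1\cdots t_{i-1},\qquad c_i=[a,t_i].
\]
\end{assum}

The elements $g_0,\dots,g_{\ell-1}$ represent all cosets of $M$, and $g_\ell\in M$. So Lemma~\ref{facts}(1) gives
\begin{equation}\label{ci}
N=\langle c_0,\dots,c_{\ell-2}\rangle,\qquad c_0+c_1+\dots+c_{\ell-1}=0.
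\end{equation}

\begin{defn}
Let $Y$ be the spanning subgraph of $\Cay(G;S)$ with \emph{horizontal} edges $\{g,ga\}$ for $g\in G$, and \emph{vertical} edges $\{g,gt_i\}$ for $g\in Mg_i$ and $0\le i<\ell$. For a subgroup $K$ of $N$, let $Y_K=Y/K$.
\end{defn}

Because $a$ is central modulo $N$, the graph $Y_N$ is a grid on a torus. Write $(x,i)$ for its vertex $Ng_ia^x$, where $x\in\Z_m$ and $0\le i<\ell$. The vertices with second coordinate $i$ form \emph{row} $i$. The horizontal edge from $(x,i)$ to $(x+1,i)$ has \emph{position} $x$ and points to the right. A vertical edge leads up from $(x,i)$ to $(x,i+1)$, except that it leads from $(x,\ell-1)$ to $(x+\tau,0)$, where $g_\ell\in Na^\tau$.

\emph{Band} $i$ is the strip between row $i$ and the next row. Let $Q(x,i)$ be the square in band $i$ whose bottom edge has position $x$. Each $Y_K$ is a covering graph of $Y_N$, and we use the same terms for its edges.

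\begin{defn}
Each step of a walk in $Y_K$ has a label $a^{\pm1}$ or $t_i^{\pm1}$. The \emph{voltage} of a closed walk is the product of its labels, which is an element of $K$.
\end{defn}

Choose a representative $r(u)$ of each coset $u$ of $K$, and give the step from $u$ to $u'$ with label $s$ the weight $r(u)\,s\,r(u')^{-1}\in K$. Since $K$ is central, the voltage is the sum of the weights. Hence voltages add when closed walks are spliced, and change sign when a walk is reversed. Modulo $2K$, the voltage of a cycle is the sum of the weights of its edges, taken in either direction. The square $Q(x,i)$, traversed counterclockwise, has voltage $at_ia^{-1}t_i^{-1}=c_i$.

The next observation is the usual Factor Group Lemma \cite[\S2.2]{WG}.

\begin{lem}\label{FGL}
Let $L\subset K$ be subgroups of $N$. If the voltage of a Hamilton cycle $C$ of $Y_K$ generates $K/L$, then the preimage of $C$ is a Hamilton cycle of $Y_L$.
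\end{lem}

\begin{proof}
Each trip around $C$ translates the starting point of a lift by the voltage. So the lift closes only after $|K:L|$ trips, when it has visited every vertex.
\end{proof}

We next choose a $2$-factor of $Y_N$ with an odd number of cycles.

\begin{defn}
If $\ell$ is odd, let $F$ be the union of the rows. If $\ell$ is even, let $F$ be the union of rows $2,\dots,\ell-1$ and the zigzag cycle
\[
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,0),\ (3,0),\ (3,1),\ \dots
\]
through rows $0$ and $1$. The zigzag exists because $m$ is even. It uses the even positions of row $0$ and the odd positions of row $1$.

The cycles of $F$ are called \emph{belts}, and each is oriented so that its horizontal edges point to the right. The number $\lambda$ of belts is odd. A vertical edge that is not in $F$ leads up from one belt to the next, and is called a \emph{connector}. We write $F_K$ for the preimage of $F$ in $Y_K$, and also call the lifts of connectors connectors.
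\end{defn}

\begin{defn}
The net number of upward steps along connectors in a closed walk of $Y_K$ has the form $\lambda W$. We call $W$ the \emph{winding number} of the walk. It equals the net number of upward crossings of any one band that lies between two belts.
\end{defn}

In Lemma~\ref{FGL}, the winding number is multiplied by $|K:L|$.

\begin{defn}\label{admissible}
Let $w=\lfloor(m-1)/2\rfloor$. Band $i$ is \emph{active} if either $\ell$ is odd and $0\le i\le\ell-2$, or $\ell$ is even and $3\le i\le \ell-2$. The \emph{window} of an active band $i$ is the ladder formed by the $w$ squares $Q(x,i)$ with
\[
0\le x\le w-1\quad\text{if $i$ is even},\qquad m-w\le x\le m-1\quad\text{if $i$ is odd}.
\]
The \emph{admissible} squares are the squares of the windows, together with the following.
\begin{enumerate}
\item If $\ell$ is odd: one square $Q^*$ in band $\ell-1$ that shares no edge with a window. Such a square exists because $2w<m$.
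\item If $\ell$ is even: the squares $Q(-1,1)$, $Q(1,1)$, $Q(0,2)$, $Q(2,2)$, and $Q^*$. Here $Q^*$ is whichever of $Q(-2,\ell-1)$ and $Q(-1,\ell-1)$ has its top edge at an even position of row $0$.
\end{enumerate}
\end{defn}

The horizontal edges of an admissible square belong to $F$, and its vertical edges are connectors. \emph{Two distinct admissible squares share an edge only if they belong to the same window.} To check this when $\ell$ is even, note that the admissible squares of band $3$ have positions between $4$ and $m-1$, and that $Q^*$ has position greater than $w-1$.

\begin{defn}
A \emph{ring} of $Y_K$ is a component of the preimage of an admissible square. To \emph{switch} a set of pairwise edge-disjoint rings is to delete their horizontal edges from $F_K$ and add their vertical edges. The result is a $2$-factor.

If $c_i\in K$, then the rings in band $i$ are $4$-cycles, which we again call squares. If, in addition, band $i$ is active, then its window lifts to disjoint copies of itself.

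A Hamilton cycle of $Y_K$ is \emph{standard} if it is obtained by switching pairwise edge-disjoint rings and, for every active band $i$ with $c_i\in K$, at most one square is switched in each copy of the window. A switched square is \emph{parallel} if the cycle traverses its two vertical sides both upward or both downward.
\end{defn}

If the cycle $C$ in Lemma~\ref{FGL} is standard, then so is its preimage.

\begin{lem}\label{C0}
Switch $Q^*$ and one square of each window. If $\ell$ is even, also switch $Q(-1,1)$ and $Q(0,2)$. The result is a standard Hamilton cycle $C_0$ of $Y_N$. It has winding number $2$ when suitably oriented, and all of its switched squares are parallel.
\end{lem}

\begin{proof}
Each belt loses one edge to the square below it and another to the square above it, so it falls into two arcs, possibly of length $0$. Climbing the right side of the lower square, we reach the head of a deleted edge. We then follow the belt forward to the tail of the other deleted edge, and climb the left side of the upper square. Similarly, the left side of the lower square leads backward along the other arc to the right side of the upper square. So we always climb, and we alternate between left and right sides. Since $\lambda$ is odd, the walk closes after $2\lambda$ climbs, and it has then used both arcs of every belt.
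\end{proof}

Two alterations can be made at a parallel square. The first changes the voltage by an even multiple of $c_i$.

\begin{lem}\label{slide}
Let $C$ be a standard Hamilton cycle of $Y_K$ with voltage $v$ and winding number $W\ne0$. Suppose that band $i$ is active and $c_i\in K$. Then $C$ has a parallel square in band $i$. Sliding this square along its copy of the window yields $w$ standard Hamilton cycles with winding number $W$. Their voltages are $v+2kc_i$, where $k$ runs through $w$ consecutive integers.
\end{lem}

\begin{proof}
The vertical edges of $C$ in band $i$ are the sides of the switched squares. A square that is not parallel contributes $0$ to $W$, so some square is parallel. By reversing $C$ temporarily, we may assume that its sides are traversed upward.

Use coordinates in its copy of the window, and call it $Q(x,i)$. If $Q(x+1,i)$ is also in the window, then no switched ring contains a horizontal edge of $Q(x+1,i)$. Hence $C$ contains the paths on the left below, and we replace them with the paths on the right:
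\begin{align*}
(x,i),(x,i+1)\quad&\longmapsto\quad (x,i),(x+1,i),(x+1,i+1),(x,i+1),\\
(x+2,i),(x+1,i),(x+1,i+1),(x+2,i+1)\quad&\longmapsto\quad (x+2,i),(x+2,i+1).
\end{align*}
The result is a standard Hamilton cycle in which $Q(x+1,i)$ is switched instead of $Q(x,i)$, again with both sides traversed upward. Each of the two replacements adds $c_i$ to the voltage, and neither changes the winding number. Sliding to the left is the inverse operation.
\end{proof}

The following consequence uses the same kind of counting as \cite[\S3]{GM}.

\begin{cor}\label{step}
In the situation of Lemma~\ref{slide}, suppose that $K=L+\langle c_i\rangle$, and let $n=|K:L|$. If $n$ is odd or $v\notin L+2K$, then the voltage of one of the $w$ cycles generates $K/L$. Hence $Y_L$ has a standard Hamilton cycle with winding number $nW$.
\end{cor}

\begin{proof}
Identify $K/L$ with $\Z_n$, so that $c_i$ becomes $1$. By Lemma~\ref{facts}(2), $n$ divides $m$. If $n$ is even, then every $v+2k$ is odd. So it suffices to make $v+2k$ prime to the odd part $u$ of $n$.

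Since $2$ is invertible modulo $u$, we need only show that among any $w$ consecutive integers there is one prime to $u$. This is clear if $u=1$. Otherwise the residues $\pm1$ and $(u\pm1)/2$ are units, so successive integers prime to $u$ differ by at most $\max\{2,(u-3)/2\}\le w$. Lemma~\ref{FGL} gives the last assertion.
\end{proof}

The second alteration changes the parity of the voltage. It reverses part of the cycle, so we need to know its effect on the winding number.

\begin{defn}\label{halves}
Let $Q$ be a parallel square of a standard Hamilton cycle $C$, and orient $C$ so that the sides of $Q$ are traversed upward. Then $C$ consists of the left side of $Q$, a path $P_1$, the right side of $Q$, and a path $P_2$, in that order. The two \emph{halves} of $C$ at $Q$ are the left side followed by $P_1$, and the right side followed by $P_2$, each closed up by the bottom edge of $Q$.
\end{defn}

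The voltages of the halves add up to the voltage of $C$, and the same holds for the winding numbers.

\begin{lem}\label{restore}
In Definition~\ref{halves}, suppose that $C$ lies in $Y_K$ and has voltage $v$, and that $Q$ lies in band $i$. Then the winding numbers $W_1$ and $W_2$ of the halves are odd. Undoing the switch at $Q$ gives a standard Hamilton cycle with winding number $W_1-W_2$, whose voltage is congruent to $v+c_i$ modulo $2K$.
\end{lem}

\begin{proof}
The new $2$-factor consists of $P_1$, the bottom edge of $Q$, the reverse of $P_2$, and the top edge of $Q$. So it is a Hamilton cycle, and it is standard. Its edge set differs from that of $C$ in the four edges of $Q$, which gives the congruence. The net number of upward steps along connectors in $P_j$ is $\lambda W_j-1$, so the new winding number is $W_1-W_2$.

It remains to show that each $P_j$ contains an even number of connectors. At each vertex, $F_K$ has an entering edge and a leaving edge. A connector of $C$ lies over the left or right side of the square whose ring introduced it. In the first case it takes the place of the leaving edge at both of its ends. In the second case it takes the place of the entering edge at both ends.

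Say that $C$ passes a vertex \emph{forward} if it arrives by the entering edge or its replacement, and \emph{backward} otherwise. Consecutive vertices of $C$ are passed in the same sense if they are joined by an edge of $F_K$, and in opposite senses if they are joined by a connector. The cycle arrives at the first vertex of $P_1$ by a left side, and departs from the last vertex of $P_1$ by a right side. So both ends of $P_1$ are passed backward. In the same way, both ends of $P_2$ are passed forward. Thus $\lambda W_j-1$ is even for $j=1,2$.
\end{proof}

We can now make the whole descent.

\begin{prop}\label{descent}
Suppose that $K$ is generated by the elements $c_i$ of some set of active bands, and that $Y_K$ has a standard Hamilton cycle with winding number $W\neq0$. If $|K|$ is odd or $W$ is divisible by $4$, then $Y$ is hamiltonian.
\end{prop}

\begin{proof}
We use induction on the number of generators. If there are none, then $Y_K=Y$. Otherwise, let $c_i$ be one of them, let $L$ be generated by the others, and let $n=|K:L|$. Let $v$ be the voltage of the given cycle.

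If $n$ is odd or $v\notin L+2K$, then Corollary~\ref{step} gives a standard Hamilton cycle of $Y_L$ with winding number $nW$, and the induction hypothesis applies.

Suppose instead that $n$ is even and $v\in L+2K$. Then $|K|$ is even, so $4$ divides $W$. Lemma~\ref{slide} provides a parallel square in band $i$, and we undo the switch there. By Lemma~\ref{restore}, the new voltage is not in $L+2K$, and the new winding number is
\[
W_1-W_2=\pm W-2W_2\equiv2\pmod4 .
\]
In particular, it is not zero. Corollary~\ref{step} now gives a standard Hamilton cycle of $Y_L$ with winding number $n(W_1-W_2)$. This is a nonzero multiple of $4$, so the induction hypothesis applies again.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The theorem follows from two propositions. Proposition~\ref{cayley} treats Cayley graphs, and Proposition~\ref{stabilizers} reduces the general case to that one. Until the end of Lemma~\ref{even}, we keep Assumption~\ref{grid} and the notation of Section~\ref{switching}. Two cases can be dealt with at once.

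\begin{lem}\label{odd}
If $\ell$ is odd, then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
By Lemma~\ref{facts}(1), $|N|$ is odd. By \eqref{ci}, the elements $c_i$ of the active bands generate $N$. So Proposition~\ref{descent} applies to the cycle $C_0$ of Lemma~\ref{C0}.
\end{proof}

\begin{lem}\label{comb}
If $\ell$ is even and every $c_i$ generates $N$, then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}[Proof \textup{(cf.~\cite[Case~6.1]{KW})}]
Take the squares $Q(x,i)$ with $x=0,2,\dots,m-2$ and $0\le i\le\ell-2$, and the squares $Q(x,0)$ with $x=1,3,\dots,m-3$. They form a comb whose boundary is a Hamilton cycle of $Y_N$. By \eqref{ci}, its voltage is
\[
\frac m2(c_0+\dots+c_{\ell-2})+\Bigl(\frac m2-1\Bigr)c_0=\frac m2(c_0-c_{\ell-1})-c_0 .
\]
Two generators of a finite cyclic group $N$ differ by an element of $2N$, and $mN=0$. So the voltage is $-c_0$, and Lemma~\ref{FGL} applies.
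\end{proof}

For the remaining even values of $\ell$, we need a second starting cycle.

\begin{lem}\label{C1}
Suppose that $\ell$ is even. Switching $Q(2,2)$ and $Q(1,1)$, in addition to the squares of Lemma~\ref{C0}, gives a standard Hamilton cycle $C_1$ of $Y_N$ with winding number $2$. It is obtained from $C_0$ by replacing two subpaths, neither of which uses a vertical edge of any band $i\ge3$. One replacement changes the voltage by $\pm2c_2$, and the other changes it by $\pm(c_1+c_2)$.
\end{lem}

\begin{proof}
The cycle $C_0$ contains the paths on the left below, and the two switches replace them with the paths on the right:
\begin{align*}
(3,2),(2,2),(1,2),(1,3),(2,3),(3,3)\quad&\longmapsto\quad(3,2),(3,3),\\
(1,1),(2,1)\quad&\longmapsto\quad(1,1),(1,2),(1,3),(2,3),(2,2),(2,1).
\end{align*}
The four vertices removed by the first replacement are inserted by the second. The old and new paths bound $Q(1,2)\cup Q(2,2)$ in the first case, and $Q(1,1)\cup Q(1,2)$ in the second.
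\end{proof}

\begin{lem}\label{four}
If $G/M\cong\Z_2\times\Z_2$, then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
Here $T$ has two elements $s$ and $t$, and we may take $(t_0,t_1,t_2,t_3)=(s,t,s,t)$. Then $2N=0$, $c_0=c_2$, and $c_1=c_3$. If $c_1=c_2$, then Lemma~\ref{comb} applies. Otherwise, after interchanging $s$ and $t$ if necessary, $c_2$ does not belong to $K=\langle c_1\rangle$, so $|N:K|=2$.

The voltages of $C_0$ and $C_1$ differ modulo $K$, so one of these cycles lifts to a standard Hamilton cycle $C$ of $Y_K$. If the voltage of $C$ generates $K$, then Lemma~\ref{FGL} applies. If not, then $|K|=2$ and the voltage is $0$. Since $c_3\in K$, the square $Q^*$ lifts to two parallel squares of $C$. Undoing the switch at one of them gives a Hamilton cycle with voltage $c_3$, by Lemma~\ref{restore}, and $c_3$ generates $K$.
\end{proof}

In the main case, the cycles $C_0$ and $C_1$ have winding number $2$, whereas Proposition~\ref{descent} asks for a nonzero multiple of $4$. We obtain one in the first step of the descent.

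\begin{lem}\label{even}
If $\ell$ is even and $\ell\ge8$, then $\Cay(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
By Lemma~\ref{comb}, we may assume that some $c_i$ does not generate $N$. Let $K$ be maximal among the proper subgroups of $N$ that are generated by nonempty subsets of $\{c_0,\dots,c_{\ell-1}\}$, and let $n=|N:K|$. Some $c_i$ lie in $K$ and some do not. Each of the latter generates $N/K$, by maximality. After a cyclic shift of the sequence $(t_i)$, we may assume that
\[
c_1\notin K\qquad\text{and}\qquad c_2\in K.
\]

The steps $t_3,\dots,t_{\ell-2}$ trace a path through $\ell-3>\ell/2$ elements of $G/M$, so they generate $G/M$. By the minimality of $T$, every element of $T$ or its inverse occurs among them. Therefore every $c_i$ occurs, up to sign, in an active band. It follows that $K$ is generated by elements $c_i$ of active bands, and that there are active bands $j$ and $k$ with
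\[
c_j\notin K\qquad\text{and}\qquad c_k\in K.
\]
By Proposition~\ref{descent}, it suffices to find a standard Hamilton cycle of $Y_K$ whose winding number is a nonzero multiple of $4$.

Suppose that $n$ is even. Modulo $K$, the voltages of $C_0$ and $C_1$ differ by the generator $\pm c_1$ of $N/K$, so one of them is not in $K+2N$. Applying Corollary~\ref{step} in band $j$ gives a standard Hamilton cycle of $Y_K$ with winding number $2n$, as required.

Now suppose that $n$ is odd. Let $Q$ be the switched square in band $k$, which is parallel in both $C_0$ and $C_1$. For either cycle, let $\alpha,\beta\in N/K$ be the voltages of the two halves at $Q$, reduced modulo $K$. Each replacement in Lemma~\ref{C1} takes place within one half. The first has no effect modulo $K$, and the second changes one of $\alpha$ and $\beta$ by $\pm c_1\ne0$. So $\alpha\ne\beta$ for at least one of $C_0$ and $C_1$. Choose such a cycle.

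Each half crosses band $k$ exactly once, so it has winding number $1$ and must also cross band $j$. The cycle has only two vertical edges in band $j$, so one lies in each half. The proof of Lemma~\ref{slide} therefore shows that sliding the square in band $j$ adds the same amount to $\alpha$ and to $\beta$. By Corollary~\ref{step}, we obtain a standard Hamilton cycle $C$ of $Y_N$ for which
\[
\alpha+\beta\text{ generates }N/K\qquad\text{and}\qquad\alpha\ne\beta .
\]

The preimage $\widetilde C$ of $C$ is a standard Hamilton cycle of $Y_K$ with winding number $2n$. Since $c_k\in K$, the square $Q$ lifts to $n$ parallel squares. Call one of them $Q_0$, and let $Q_h$ be its translate by $h\in N/K$. Starting with the left side of $Q_h$, the cycle $\widetilde C$ winds once and reaches the right side of $Q_{h+\alpha}$. Starting with the right side of $Q_h$, it winds once and reaches the left side of $Q_{h+\beta}$. Hence the halves of $\widetilde C$ at $Q_0$ have winding numbers $W_1=2r+1$ and $W_2=2n-W_1$, where
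\[
0\le r<n\qquad\text{and}\qquad r(\alpha+\beta)+\alpha=0 .
\]
If $W_1=n$, then
\[
0=2r(\alpha+\beta)+2\alpha=(n-1)(\alpha+\beta)+2\alpha=\alpha-\beta,
\]
which is false. So $W_1-W_2=2(W_1-n)$ is not zero. It is divisible by $4$, because $W_1$ and $n$ are odd. By Lemma~\ref{restore}, undoing the switch at $Q_0$ gives the required cycle.
\end{proof}

We now drop Assumption~\ref{grid}, keeping only Assumption~\ref{basic}.

\begin{prop}\label{cayley}
If $|G|\ge3$ and $S$ generates $G$, then $\Cay(G;S)$ is hamiltonian.
\end{prop}

\begin{proof}
We use induction on $|G|$. Let $p$ be the smallest prime divisor of $|G|$, and write $G=G_1\times G_2$, where $G_1$ is the Sylow $p$-subgroup. By Theorem~\ref{pgroup}, we may assume that $G_2$ is nontrivial, so $|G_2|\ge3$.

If $S\subset G_1\cup G_2$, then $\Cay(G;S)$ is the Cartesian product of connected Cayley graphs on $G_1$ and $G_2$. By induction, the second has a Hamilton cycle, and the first has a Hamilton cycle or is $K_2$. The product of a path and a cycle is hamiltonian, so we are done in this case.

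We may therefore choose $a\in S$ whose order is divisible by $p$ and by another prime. By Lemma~\ref{facts}(2), we have $m\ge6$, and $m$ is even if $|G|$ is even. If $G/M$ is cyclic, then Lemma~\ref{facts}(3) and Theorem~\ref{cyclic} apply. Otherwise, since $G/M$ is nilpotent, either $G/M\cong\Z_2\times\Z_2$ or $\ell\ge8$. Choose $T\subset S$ minimal subject to generating $G$ modulo $M$. By induction, $\Cay(G/M;T)$ has a Hamilton cycle, so Assumption~\ref{grid} is satisfied. One of Lemmas~\ref{odd}, \ref{four}, and~\ref{even} now completes the proof.
\end{proof}

It remains to allow nontrivial vertex stabilizers. As in \cite{DGMW}, we factor out the smallest subgroup of $G'$ whose product with a stabilizer is normal. The stabilizers then supply several lifts of the edges of the quotient. A related use of commutators with a stabilizer appears in \cite{MMM}.

\begin{prop}\label{stabilizers}
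If $G$ acts transitively by automorphisms on a connected graph $X$ of order at least $3$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}[Proof \textup{(cf.~\cite{DGMW}, \cite{MMM})}]
We may assume that the action is faithful. Fix a vertex $x_0$, and let $H$ be its stabilizer. A central element that fixes one vertex fixes them all, so $G'$ acts semiregularly. In particular $H\cap G'=\{e\}$, so $H$ is abelian. Let
\[
D=\langle[h,g]:h\in H,\ g\in G\rangle\subset G'.
\]
Then $DH$ is abelian and normal in $G$. By Lemma~\ref{sab}, $X/D$ is a connected Cayley graph on $G/DH$. Let $n$ be its order. If $n=1$, then $G=DH$ is abelian, so $D=\{e\}$ and $X$ has only one vertex. Thus $n\ge2$.

If $n\ge3$, then Proposition~\ref{cayley} gives a Hamilton cycle in $X/D$. If $n=2$, we use instead the closed walk of length $2$. In either case, lift it to a walk $x_0,x_1,\dots,x_n$ in $X$, with $x_n\in Dx_0$. For $0\le i<n$, choose $s_i\in G$ with $s_ix_i=x_{i+1}$, and put
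\[
D_i=\{[h,s_i]:h\in H\}.
\]
Each $D_i$ is a subgroup of $D$. The walk meets every $D$-orbit, so the $s_i$ generate $G$ modulo $DH$. Since $DH$ centralizes $H$, the subgroups $D_i$ generate $D$.

Each $h\in H$ has a conjugate $h'$ that fixes $x_i$, and $h'$ differs from $h$ by a central element. Hence
\[
h'x_{i+1}=h's_ix_i=[h',s_i]\,s_ih'x_i=[h,s_i]\,x_{i+1}.
\]
So $x_i$ is adjacent to every vertex of $D_ix_{i+1}$. Translating by $D$, we see that for every $d\in D$, each vertex of $dD_ix_i$ is adjacent to each vertex of $dD_ix_{i+1}$. Let $\Delta$ be the digraph on $V(X)$ with all of these edges as arcs, directed from $dD_ix_i$ to $dD_ix_{i+1}$.

The group $D$ permutes the weak components of $\Delta$. The component of $x_0$ contains every $D_ix_i$, so it is preserved by every $D_i$, and hence by $D$. It also meets every $D$-orbit. Therefore $\Delta$ is weakly connected.

The arcs from $dx_i$ to $dx_{i+1}$ partition $V(X)$ into directed cycles. Among all partitions of $V(X)$ into directed cycles of $\Delta$, choose one with the fewest cycles. The vertices of a set $dD_ix_i$ all have the same out-neighbors. If two of them lay on different cycles, then exchanging their successors would merge those cycles. So $dD_ix_i$ lies on a single cycle. The successors of its vertices fill $dD_ix_{i+1}$, so every arc of $\Delta$ has both ends on the same cycle. Since $\Delta$ is weakly connected, there is only one cycle. Its length is at least $3$, so it is a Hamilton cycle of $X$.
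\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
S.~J. Curran and J.~A. Gallian,
Hamiltonian cycles and paths in Cayley graphs and digraphs --- a survey,
\emph{Discrete Math.} \textbf{156} (1996) 1--18.

\bibitem{DGMW}
E.~Dobson, H.~Gavlas, J.~Morris, and D.~Witte,
Automorphism groups with cyclic commutator subgroup and Hamilton cycles,
\emph{Discrete Math.} \textbf{189} (1998) 69--78.

\bibitem{GM}
E.~Ghaderpour and D.~W. Morris,
Cayley graphs on nilpotent groups with cyclic commutator subgroup are hamiltonian,
\emph{Ars Math. Contemp.} \textbf{7} (2014) 55--72; arXiv:1111.6216.

\bibitem{KW}
K.~Keating and D.~Witte,
On Hamilton cycles in Cayley graphs in groups with cyclic commutator subgroup,
\emph{Ann. Discrete Math.} \textbf{27} (1985) 89--102.

\bibitem{MMM}
F.~Maghsoudi, D.~Maru\v si\v c, and B.~Miraftab,
Hamilton cycles in vertex-transitive graphs of prime-power order,
preprint (2026), arXiv:2611.13415.

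\bibitem{Marusic}
D.~Maru\v si\v c,
Hamiltonian circuits in Cayley graphs,
\emph{Discrete Math.} \textbf{46} (1983) 49--54.

\bibitem{Morris}
D.~W. Morris,
2-generated Cayley digraphs on nilpotent groups have hamiltonian paths,
\emph{Contrib. Discrete Math.} \textbf{7} (2012) 41--47; arXiv:1103.5293.

\bibitem{Sab}
G.~Sabidussi,
On a class of fixed-point-free graphs,
\emph{Proc. Amer. Math. Soc.} \textbf{9} (1958) 800--804.

\bibitem{Witte}
D.~Witte,
Cayley digraphs of prime-power order are hamiltonian,
\emph{J. Combin. Theory Ser. B} \textbf{40} (1986) 107--112.

\bibitem{WG}
D.~Witte and J.~A. Gallian,
A survey: hamiltonian cycles in Cayley graphs,
\emph{Discrete Math.} \textbf{51} (1984) 293--304.

\end{thebibliography}
\end{document}
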